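\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}

\title{Causality, Hadronic Charge Radii, and a Lower Bound on\\ Hybrid Meson Production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the flux tube model, hybrid mesons account for a calculable part of a quark's charge radius and are therefore produced without suppression. I show that in QCD causality forces such a contribution. It implies an exact sum rule relating the hybrid couplings of a static quark--antiquark pair to the static potential, at every separation. The sum rule gives a model-independent lower bound on hybrid production, whose best possible constant is $80\%$ of the flux tube value. For long tubes it fixes the couplings from the spectrum. It reproduces Isgur's result and determines the first correction for all levels in terms of a single length. The resulting correction to the charge radius is a squared logarithm with a universal coefficient.
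\end{abstract}

\section{Introduction}

Hybrid mesons expose the gluonic degrees of freedom responsible for confinement, and any search for them depends on how readily they are made. The spectrum of heavy hybrids can now be studied systematically with lattice potentials and Born--Oppenheimer effective theory \cite{BOEFT,deJonge}. Much less is known from first principles about their excitation by a current.

The basic result is Isgur's \cite{Isgur}. He found that the zero-point motion of a harmonic flux tube enlarges the charge radius of a quark, and that by Bjorken's sum rule \cite{Bj} the lost elastic rate reappears as hybrids. Close and Dudek \cite{CD} developed this into a theory of electromagnetic and weak transitions in the same model. Effective string theory has since supported the harmonic description at long distances, by mapping chromoelectric fields onto string variables at leading order \cite{PS,BGMV}. Subleading terms of that mapping were studied by Hwang \cite{Hwang}, with whose work I have not compared. Exact heavy quark sum rules \cite{Uraltsev} bound the total inelastic rate, but do not say how much of it goes to hybrids.

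Here I derive a lower bound on the hybrid rate that assumes no flux tube. The starting point is a qualitative remark in Ref.~\cite{Isgur}: when the quark is deflected, the field at the antiquark cannot change before a light signal arrives. As in Fermi's two-atom problem \cite{Fermi}, such a delay requires a precise cancellation among the excited states of the field. I turn this cancellation into a sum rule normalized by the static potential. I have not found this sum rule or the bound in the literature. (Causality has recently been used to constrain a different quantity, the reflection amplitude of phonons \cite{AH}.)

The sum rule also improves the flux tube calculation where that calculation is at its best. Combined with the known energy levels of a long string, it gives the hybrid couplings one order beyond the harmonic approximation.

\section{Gluonic Contributions to Hadronic Charge Radii}

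Consider an $S$-wave $Q\bar d$ meson with $Q$ at $\vec x_1$, $\bar d$ at $\vec x_2$, and $\vec r=\vec x_1-\vec x_2$. For string tension $b$, the result of Ref.~\cite{Isgur} is
\begin{equation}
r_Q^2=\Bigl(\frac{m_d}{m_Q+m_d}\Bigr)^2\langle r^2\rangle+r^2_{\rm hyb},
\qquad
r^2_{\rm hyb}=\frac{2\zeta(3)}{\pi^3}\,\frac{b\langle r^2\rangle}{m_Q^2}.
\label{isgur}
\end{equation}
In the heavy quark limit the second term adds $\rho^2_{\rm hyb}=m_Q^2r^2_{\rm hyb}/3$ to the slope of the Isgur--Wise function. The inclusive hybrid rate at small recoil is then $2\rho^2_{\rm hyb}(w-1)$ times the elastic rate.

To remove the model, hold both quarks fixed. Let $|0\rangle$ be the $\Sigma_g^+$ ground state, with energy $V(r)$, and let $|n\rangle$ be the excited states, with energies $V+\Delta_n$. I call all of these states hybrids, as is literally correct at large $N_c$. At finite $N_c$ the sums also contain continuum states with glueballs or light hadrons. With $\vec F_1$ the chromoelectric force on $Q$, define
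\begin{equation}
d_n^i=\frac{\langle n|F_1^i|0\rangle}{\Delta_n^2},\qquad
S_i(r,\mu)=\sum_{n\ne0}|d_n^i|^2\,\min\Bigl(1,\frac{\mu}{\Delta_n}\Bigr).
\label{defs}
\end{equation}
Here $i$ is one direction perpendicular to $\vec r$ (exciting $\Pi$ states) or the direction along it (exciting $\Sigma^+$ states). In the adiabatic approximation, which also underlies Eq.~(\ref{isgur}),
\begin{equation}
m_Q^2\,r^2_{\rm hyb}(\mu)=\bigl\langle 2S_\perp+S_\parallel\bigr\rangle .
\label{radius}
\end{equation}
The cutoff $\mu$ is essential in QCD. Hard gluon emission contributes $(8\alpha_s/9\pi)\,d\Delta/\Delta$ to $\sum|d_n^i|^2$, which is the familiar running of $\rho^2$. Without a cutoff the sum diverges and a lower bound would be empty. With it, $S_i$ is finite.

Let $x_n=\Delta_nr$. Let $\sigma_n=+1$ for $CP$-odd ($u$) states and $\sigma_n=-1$ for $CP$-even ($g$) states, and put
\begin{equation}
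U_\perp=r^2V'(r),\qquad U_\parallel=r^3V''(r).
\end{equation}
In the next Section I derive the sum rule
\begin{equation}
2\sum_{n\neq0}\sigma_n|d_n^i|^2\,x_n^3\cos(x_ns)=U_i\qquad(-1<s<1),
\label{master}
\end{equation}
an identity of distributions in $s$. From it follows the main result: for every $r$ and every $\mu>1/r$,
\begin{equation}
\boxed{\;S_i(r,\mu)\;\ge\;\Bigl(1-\frac1{\mu r}\Bigr)^3\,\frac{|U_i|}{6K^2}\;}
\label{bound}
\end{equation}
Here $K=K(k)=2.3210$ is the complete elliptic integral at the modulus $k^2=0.8261$ for which $K(k)=2E(k)$. No larger constant can follow from Eq.~(\ref{master}) and positivity. For a linear potential, $1/6K^2=0.0309$ is to be compared with the flux tube value $\zeta(3)/\pi^3=0.0388$.

Inserting Eq.~(\ref{bound}) in Eq.~(\ref{radius}) gives
\begin{equation}
m_Q^2\,r^2_{\rm hyb}(\mu)\ge\frac1{6K^2}\Bigl\langle\theta(\mu r-1)\Bigl(1-\frac1{\mu r}\Bigr)^3\bigl(2r^2|V'|+r^3|V''|\bigr)\Bigr\rangle .
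\label{radiusbound}
\end{equation}
For $V=br-\kappa/r$ the last factor is $2(br^2+2\kappa)$, so a Coulomb field raises the bound, as Isgur anticipated. The hard gluon contribution does not grow with $r$, so at large $r$ the bound must be met by soft excitations.

For low cutoffs, simpler test functions do better. Whenever $\mu r\ge5.3$,
\begin{equation}
S_i\ge\frac{|U_i|}{51},\qquad S_\perp^{\,\Pi_u}\ge\frac{r^2V'}{63}.
\label{low}
\end{equation}
The second sum contains only $\Pi_u$ states, the symmetry class of the lightest hybrids. The corresponding flux tube denominators, without a cutoff, are $25.8$ and $29.5$.

In pure gauge theory $V$ is concave \cite{Bachas}, so $V'\ge b$. Taking $\mu=5.3/r$, the ratio of hybrid to ordinary resonance production in the heavy quark limit is therefore at least $2b/51m_d^2$. For $b=0.18\,{\rm GeV}^2$ and $m_d=0.33$ GeV this is $6.5\%$, where the model gives $13\%$. The number is only indicative, since the adiabatic expansion is poor for so light an antiquark. Eqs.~(\ref{master}), (\ref{bound}) and (\ref{low}) concern static sources and involve no expansion.

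Finally, for long tubes I obtain in Section IV
\begin{equation}
m_Q^2\,r^2_{\rm hyb}(\mu)=\Bigl\langle\frac{2\zeta(3)}{\pi^3}\,br^2+\frac1{\pi^2}\Bigl(\ell^2+\frac\ell6\Bigr)+C(\mu)\Bigr\rangle,
\qquad \ell=\ln\frac r{r_*},
\label{nlo}
\end{equation}
up to terms that vanish as $r\to\infty$. The length $r_*$ and the constant $C(\mu)$ are independent of $r$. The first term is Eq.~(\ref{isgur}).

\section{Hybrid Excitation and the Causality Sum Rule}

In temporal gauge the Hamiltonian of two slow quarks is
\begin{equation}
H=H_0+\frac{\vec\pi_1^{\,2}}{2m_Q}+\frac{\vec\pi_2^{\,2}}{2m_d}+\text{chromomagnetic terms}.
\end{equation}
Here $H_0$ is the Hamiltonian with static sources, which commutes with $\vec x_1$ and $\vec x_2$, and $\vec\pi_a=-i\vec D_a$. The force $\vec F_a=i[H_0,\vec\pi_a]$ is the gauge-invariant operator $g_s\vec E^c(\vec x_a)T_a^c$. Its definition implies the identities \cite{BPSV}
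\begin{equation}
\langle0|\vec F_a|0\rangle=-\vec\nabla_aV,\qquad
\langle n|\vec\pi_a|0\rangle=-\frac{i}{\Delta_n}\langle n|\vec F_a|0\rangle\quad(n\ne0).
\label{ids}
\end{equation}

I first derive Eq.~(\ref{radius}). For a meson $M$ and final states $f$ with energies $W_f$, closure gives $\sum_f|\langle f|e^{i\vec q\cdot\vec x_1}|M\rangle|^2=1$. The elastic term is $1-q^2r_Q^2/3+\dots$. Since $i[H,\vec x_1]=\vec\pi_1/m_Q$, the terms of order $q^2$ give
\begin{equation}
r_Q^2=\sum_{f\ne M}\frac{|\langle f|\vec\pi_1|M\rangle|^2}{m_Q^2(W_f-W_M)^2}.
\end{equation}
I define $r^2_{\rm hyb}(\mu)$ as the hybrid part of this sum, weighted by $\min[1,\mu/(W_f-W_M)]$. At leading adiabatic order $|M\rangle=\Psi(\vec r)|0\rangle$. By Eq.~(\ref{ids}) the component of $\vec\pi_1|M\rangle$ on surface $n$ is $-i\Delta_n\vec d_n\Psi|n\rangle$. On this component $H-W_M$ equals $\Delta_n(r)$ plus terms of the order of the ordinary level spacing, which the adiabatic approximation neglects. Completeness of the mesons on each surface then gives Eq.~(\ref{radius}). For a harmonic tube, $\Delta_p=p\pi/r$ and $|\langle p|F_1^\perp|0\rangle|^2=b\Delta_p/r$, which returns Eq.~(\ref{isgur}).

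I now turn to the sum rule. Its one dynamical assumption is that gauge-invariant operators commute at spacelike separation. Under evolution with $H_0$,
\[
\pi_1^i(t)=\pi_1^i(0)+\int_0^tdt'\,F_1^i(t').
\]
The first term commutes with $F_2^i(0)$ by the canonical commutation relations, because $\vec x_1\neq\vec x_2$. The integrand commutes with $F_2^i(0)$ for $|t'|<r$. Hence
\begin{equation}
[\pi_1^i(t),F_2^i(0)]=0\qquad(|t|<r),
\label{comm}
\end{equation}
with no sum on $i$.

Project Eq.~(\ref{comm}) onto the ground surface and insert a complete set of static states. On the ground surface $\pi_1^i(t)$ is $-i\nabla_1^i$ plus a function of the positions, and $F_2^i$ is $-\nabla_2^iV$. The intermediate state $n=0$ therefore contributes $i\nabla_1^i\nabla_2^iV$. Evaluating the others with Eq.~(\ref{ids}) gives
\begin{equation}
2\,{\rm Re}\sum_{n\ne0}\frac{\langle0|F_1^i|n\rangle\langle n|F_2^i|0\rangle}{\Delta_n}\,e^{-i\Delta_nt}=-\nabla_1^i\nabla_2^iV\qquad(|t|<r).
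\label{pair}
\end{equation}
The right side is $V'/r$ for $i=\perp$ and $V''$ for $i=\parallel$. Charge conjugation combined with inversion through the midpoint sends $\vec F_1$ to $-\vec F_2$, so $\langle n|\vec F_2|0\rangle=\sigma_n\langle n|\vec F_1|0\rangle$. Multiplying by $r^3$ and setting $t=rs$ gives Eq.~(\ref{master}).

Two solvable cases check the result. For the harmonic tube, the transverse sum in Eq.~(\ref{pair}) is
\[
\frac{2b}{r}\sum_{p\ge1}(-1)^{p+1}\cos\frac{p\pi t}{r}=\frac br\qquad(|t|<r).
\]
For two electric charges, the sum over photons is
\[
e_1e_2\int\frac{d^3k}{(2\pi)^3}\Bigl(1-\frac{k_i^2}{k^2}\Bigr)e^{i\vec k\cdot\vec r}\cos kt=\partial_i^2\,\frac{e_1e_2}{4\pi r}\qquad(|t|<r).
\]

To obtain convergent sums, integrate Eq.~(\ref{master}) against a smooth even function supported in $(-1,1)$. With $G$ its Fourier transform,
\begin{equation}
\sum_{n\ne0}\sigma_n|d_n^i|^2\,x_n^3\,G(x_n)=\tfrac12\,U_i\,G(0).
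\label{smeared}
\end{equation}
When $S_i$ is finite, this extends to every even entire $G$ of exponential type at most one with $|G(x)|\le{\rm const}\,(1+|x|)^{-4}$ on the real axis. To see this, replace $G(x)$ by $G((1-\delta)x)G_0(\delta x)$, where $G_0$ is any of the original test functions with $G_0(0)=1$. By the Paley--Wiener theorem the product is again one of the original test functions. Dominated convergence then allows $\delta\to0$.

The choices $G=j_3(x)/x^3$ and $G=j_1^2(x/2)/x^2$, with $j_l$ the spherical Bessel functions, give
\begin{equation}
\sum_n\sigma_n|d_n^i|^2\,j_3(x_n)=\frac{U_i}{210},\qquad
\sum_n\sigma_n|d_n^i|^2\,x_n\,j_1^2(x_n/2)=\frac{U_i}{72}.
\label{bessel}
\end{equation}
The functions $|j_3(x)|$, $|xj_3(x)|$, $xj_1^2(x)$ and $|xj_1(x)|$ are largest at their first maxima, where they are below $0.242$, $1.15$, $0.434$ and $1.064$ respectively. Thus
\[
|j_3(x)|\le0.242\,\min(1,5.3/x),\qquad 0\le xj_1^2(x/2)\le0.868\,\min(1,5.3/x).
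\]
Taking absolute values in the first sum, and dropping the negative $g$ terms from the second, proves Eq.~(\ref{low}).

The best constant requires an odd entire function of type one, bounded by $1$ on the real axis, with a triple zero at the origin and the largest possible cubic term. Writing such extremal functions as sines of elliptic integrals is a classical method of Zolotarev and Akhiezer \cite{Akhiezer}. With $k$ and $K$ as above and $c=2k^2-1$, define
\begin{equation}
R(x)=\sqrt{x^4+2cK^2x^2+K^4},\qquad
\phi(x)=\int_0^x\frac{z^2\,dz}{R(z)},\qquad f(x)=\sin\phi(x),
\end{equation}
where $R(0)=K^2$. On the real axis $|f|\le1$, and $f=x^3/3K^2+O(x^5)$. I must show that $f$ is entire and of type one.

The substitution $u=\tan(\vartheta/2)$ gives
\begin{equation}
A(c)\equiv\int_0^\infty\Bigl(\frac{u^2}{\sqrt{u^4+2cu^2+1}}-1\Bigr)du=K(k_c)-2E(k_c),\qquad k_c^2=\frac{1-c}2 .
\end{equation}
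Indeed, the integral of the first term up to $u$ is $u\sqrt{1-k_c^2\sin^2\vartheta}-E(\vartheta,k_c)+\frac12F(\vartheta,k_c)$. Our choice of $k$ makes $A(-c)=0$. Legendre's relation $EK'+E'K-KK'=\pi/2$, with $E=K/2$, gives $A(c)=K'-2E'=-\pi/K$.

Let $u_0$ be the root of $u^4+2cu^2+1$ in the first quadrant, and let $I=\phi(Ku_0)/K$, integrated along the ray. Cut the plane along the continuation of this ray to infinity. At large $u$ the square root behaves as $+u^2$ below the cut and as $-u^2$ above it. Let $J$ be the integral of the integrand of $A(c)$ along the lower side of the cut. Deforming the positive real and imaginary axes onto the ray gives
\[
A(c)=I-u_0+J,\qquad -iA(-c)=I+u_0-J .
\]
Adding these, $I=-\pi/2K$. By symmetry, $\phi=\pm\pi/2$ at all four roots of $R^2$.

Continuation around a root therefore sends $\phi\to\pm\pi-\phi$ and $R\to-R$. It follows that $f=\sin\phi$ and $Z\equiv\cos\phi/R$ are single valued. Both are bounded near the roots, so both are entire. Continuing from the positive real axis, for large $|x|$ in any direction,
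\begin{equation}
R=x^2+O(1),\qquad\phi=x+KA(c)+O(1/x)=x-\pi+O(1/x).
\label{asym}
\end{equation}
Hence $f$ has type one.

Now put $\epsilon=1/\mu r$ and choose
\begin{equation}
G(x)=\frac{3K^2f((1-\epsilon)x)}{(1-\epsilon)^3x^3}\;\frac{\sin\epsilon x}{\epsilon x}.
\label{choice}
\end{equation}
This function is admissible in Eq.~(\ref{smeared}), has $G(0)=1$, and obeys
\[
|x_n^3G(x_n)|\le3K^2(1-\epsilon)^{-3}\min(1,\mu/\Delta_n).
\]
Taking absolute values in Eq.~(\ref{smeared}) proves Eq.~(\ref{bound}).

To show that the constant is optimal, I exhibit a spectrum that attains it. Define $\xi_n>0$ by $\phi(\xi_n)=(n-\frac12)\pi$. On the square with corners $N\pi(\pm1\pm i)$, Eq.~(\ref{asym}) gives $Z=-x^{-2}\cos x\,[1+O(1/N)]$. For large $N$, $Z$ therefore has $2N-2$ zeros inside the square. These are exhausted by $\pm\xi_1,\dots,\pm\xi_{N-1}$, so $Z$ has no others.

For any of the original test functions, the integral of $G/xZ$ around the square tends to zero. Using $Z(0)=K^{-2}$ and $Z'(\xi_n)=(-1)^n\xi_n^2/R^2(\xi_n)$, the residues give
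\begin{equation}
2\sum_{n\ge1}(-1)^{n+1}\frac{R^2(\xi_n)}{\xi_n^3}\,G(\xi_n)=K^2G(0).
\end{equation}
The sum rule is thus satisfied by
\[
x_n=\xi_n,\qquad \sigma_n=(-1)^{n+1}\,{\rm sgn}\,U_i,\qquad |d_n^i|^2=\frac{|U_i|\,R^2(\xi_n)}{K^2\xi_n^6}.
\]
For this spectrum $\sum|d_n^i|^2$ converges and $f(\xi_n)=(-1)^{n+1}$. Letting $\epsilon\to0$ in Eqs.~(\ref{smeared}) and (\ref{choice}) gives $\sum|d_n^i|^2=|U_i|/6K^2$, which is equality in Eq.~(\ref{bound}) as $\mu\to\infty$.

\section{Long Flux Tubes beyond the Harmonic Approximation}

When the spectrum is known, the sum rule gives equalities. The reason is the following uniqueness property. Suppose that the numbers $c_N$ are polynomially bounded and that
\begin{equation}
2\sum_{N\ge1}(-1)^{N+1}c_N\cos\pi Ns=c_0\qquad(-1<s<1).
\label{unique}
\end{equation}
The difference of the two sides is an even periodic distribution supported on the odd integers. It is therefore a finite sum of even derivatives of a periodic delta function. Comparing Fourier coefficients, $c_N=P(N^2)$ for a polynomial $P$ with $P(0)=c_0$.

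Let $D_N^i$ be the sum of $|d_n^i|^2$ over string level $N$, for which $\sigma=(-1)^{N+1}$. If $x_N=\pi N$, then $(\pi N)^3D_N^\perp=P(N^2)$ with $P(0)=r^2V'$. A convergent $\sum D_N^\perp$ forces $P$ to be constant, and the sum is then $\zeta(3)r^2V'/\pi^3$. Isgur's coefficient thus follows from the level spacing and causality.

The next order uses effective string theory, for pure gauge theory or large $N_c$. I take from it two standard inputs. The first is the spectrum \cite{LW,AF},
\begin{equation}
V+\Delta_N=br+{\rm const}+\frac\pi r\Bigl(N-\frac1{12}\Bigr)-\frac{\pi^2}{2br^3}\Bigl(N-\frac1{12}\Bigr)^2+O(r^{-4}).
\end{equation}
The second is its power counting and locality. The couplings have an expansion in $\lambda=\pi/br^2$, up to logarithms, in which each power of $\lambda$ brings at most $N^2$. At fixed $\Delta$, the smoothed spectral density at one end has a limit as the other end recedes.

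To first order,
\[
x_N=\pi N\Bigl[1+\lambda\Bigl(\frac1{12}-\frac N2\Bigr)\Bigr],\qquad U_\perp=br^2\Bigl(1+\frac\lambda{12}\Bigr).
\]
Write $x_N^3D_N^\perp=U_\perp(1+\lambda\alpha_N)$. Use Eq.~(\ref{smeared}) with one of the original test functions, whose rapid decrease removes the high levels and any massive modes of the tube. With $\gamma(z)=G(\pi z)$, the terms of order $\lambda$ give
\begin{equation}
\sum_{N\ge1}(-1)^N\Bigl[\alpha_N\gamma(N)+\Bigl(\frac N{12}-\frac{N^2}2\Bigr)\gamma'(N)\Bigr]=0 .
\label{first}
\end{equation}
The term $N\gamma'/12$ drops out by the zeroth-order sum rule, since $z\gamma'(z)$ is an admissible test function that vanishes at the origin.

For the term $N^2\gamma'$, consider
\[
\frac{\pi z^2\gamma(z)}{\sin\pi z}\,\bigl[\psi(1+z)+\psi(1-z)\bigr],
\]
where $\psi$ is the digamma function. This function is odd and regular at the origin, and its integrals around large squares through half-integers tend to zero. The bracket equals $2\psi(1+z)-1/z+\pi\cot\pi z$, so summing the residues gives
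\begin{equation}
\sum_{N\ge1}(-1)^N\Bigl\{N^2\gamma'(N)+\bigl[N+2N^2\psi(N+1)\bigr]\gamma(N)\Bigr\}=0 .
\end{equation}
Eq.~(\ref{first}) now says that $c_N=\alpha_N+N/2+N^2\psi(N+1)$ solves Eq.~(\ref{unique}) with $c_0=0$. By uniqueness and power counting, $c_N$ is a multiple of $N^2$. Absorbing Euler's constant,
\begin{equation}
\alpha_N=N^2(\ell-h_N)-\frac N2,\qquad h_N=1+\frac12+\dots+\frac1N ,
\end{equation}
with $\ell$ independent of $N$.

At large $N$ and fixed $\Delta\simeq\pi N/r$, the correction $\lambda\alpha_N$ becomes $(\Delta^2/\pi b)(\ell-h_N)$. Locality requires this to be independent of $r$, so $\ell=\ln(r/r_*)$. Dividing by $x_N^3$,
\begin{equation}
D_N^\perp=\frac{br^2}{\pi^3N^3}+\frac1{\pi^2}\Bigl[\frac{\ell-h_N}{N}+\frac1{N^2}-\frac1{6N^3}\Bigr]+\dots
\label{DN}
\end{equation}
The omitted terms vanish as $r\to\infty$ at fixed $N$. In particular, the lightest hybrid has
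\begin{equation}
D_1^\perp=\frac{br^2}{\pi^3}+\frac{\ell-1/6}{\pi^2},\qquad\text{and}\qquad
D_1^\perp-2D_2^\perp=\frac{3br^2}{4\pi^3}+\frac7{8\pi^2}
\label{pred}
\end{equation}
contains no new parameter. I interpret $r_*$ as the scale of the boundary geodesic curvature term, whose logarithmic renormalization was found by Baker and Steinke \cite{BS}. The derivation does not use this identification.

The longitudinal couplings first appear at this order. Now $(\pi N)^3D_N^\parallel=P(N^2)$ with $P$ linear and $P(0)=U_\parallel=-\pi/6$. Level one contains no $\Sigma$ state, so $P(1)=0$, and
\begin{equation}
D_N^\parallel=\frac1{6\pi^2}\Bigl(\frac1N-\frac1{N^3}\Bigr).
\label{DNpar}
\end{equation}
This agrees with the direct two-phonon calculation. The fluctuating force is $\frac b2(\partial_z\vec y)^2$, with $\vec y$ the transverse displacement, and its squared amplitude at level $N$ is $(\pi/r^2)^2\sum_{p+q=N}pq=\pi^2(N^3-N)/6r^4$.

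To sum over levels, split the sum at a fixed energy $\Delta_0$ with $1/r\ll\Delta_0\ll\sqrt b,\,\mu$, and let $N_0\simeq\Delta_0r/\pi$. The states above $\Delta_0$ give an $r$-independent limit. So do the higher-order terms below it, by power counting. For the terms displayed, use
\[
\sum_{N\le N_0}\frac{\ell-h_N}N=\frac{\ell^2}2-\frac{(\ell-h_{N_0})^2}2-\frac12\sum_{N\le N_0}\frac1{N^2},
\]
in which $\ell-h_{N_0}$ tends to a constant. Up to constants,
\[
S_\perp=\frac{\zeta(3)}{\pi^3}br^2+\frac{\ell^2}{2\pi^2},\qquad S_\parallel=\frac{\ell}{6\pi^2},
\]
which gives Eq.~(\ref{nlo}).

Poincar\'e invariance provides an independent test of Eq.~(\ref{DN}). The relations of Ref.~\cite{BBP} require the gluon field to add an inertia $V(r)+{\rm const}$ to a pair moving perpendicular to $\vec r$. In second-order perturbation theory this inertia is
\[
2\sum_n\frac{|\langle n|F_1^\perp+F_2^\perp|0\rangle|^2}{\Delta_n^3}=8\sum_{N\,\rm odd}\Delta_ND_N^\perp .
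\]
The leading term is $br$. Ref.~\cite{BGMV} noted that these relations cannot be met at the next order without subleading terms in the string action and mapping. Insert a regulator $e^{-\tau\Delta_N}$ and put $\delta=\pi\tau/r$. The terms of order $b^0$ are
\begin{equation}
\frac8{\pi r}\sum_{N\,\rm odd}e^{-N\delta}\Bigl[\ell-h_N+\frac1{2N}-\frac1{12N^2}+\frac\delta2-\frac\delta{12N}\Bigr]
\;\longrightarrow\;\frac4{\pi^2\tau}\ln\frac{\pi\tau}{r_*}-\frac\pi{12r}
\end{equation}
as $\delta\to0$, where I used $\sum_N(h_N-1/2N)q^N=-\frac{1+q}{2(1-q)}\ln(1-q)$. The divergence is independent of $r$, and the finite part is exactly the L\"uscher term of $V$. In the same way Eq.~(\ref{DNpar}) gives $-\pi/6r$, the required longitudinal inertia $V-rV'$ up to a constant.

\section{Generalizations and Conclusions}

Eq.~(\ref{pair}) makes no use of the number or color of the sources, so it holds for each pair $a,a'$ of quarks in a baryon. The test function (\ref{choice}) and the Cauchy--Schwarz inequality then give
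\begin{equation}
\bigl(S_i^{(a)}S_i^{(a')}\bigr)^{1/2}\ge\Bigl(1-\frac1{\mu r_{aa'}}\Bigr)^3\,\frac{r_{aa'}^3\,|\nabla_a^i\nabla_{a'}^iV|}{6K^2},
\end{equation}
where $S_i^{(a)}$ is Eq.~(\ref{defs}) built from the force on quark $a$. For an equilateral $Y$-shaped string of side $r$, with $i$ normal to its plane, $|\nabla_a^i\nabla_{a'}^iV|=b/\sqrt3\,r$. Gluonic excitation of baryons is therefore bounded below in the same way.

The same amplitudes govern electric dipole transitions. For quark charges $e_1$ and $e_2$, the dipole matrix element to surface $n$ is $-(e_1/m_Q+\sigma_ne_2/m_d)\,\vec d_n$. The charge factor found in Ref.~\cite{CD} is thus model independent. Whenever it is nonzero for $u$ states, Eq.~(\ref{low}) sets a floor on the $\Pi_u$ dipole strength.

These results can be tested on the lattice. The $|d_n^i|^2$ follow from the spectral decomposition of Wilson loops with two chromoelectric insertions, the correlators already used for the relativistic corrections to the potential \cite{BPSV,EW}. A measurement of $D_1^\perp$ at one large separation would fix $r_*$, after which Eq.~(\ref{DN}) predicts the other levels and separations.

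The results have definite limits. The passage from static sources to mesons holds at leading adiabatic order, so it is not controlled for light quarks. The bounds are inclusive and do not fix the rate to an individual resonance. Section IV relies on effective string theory and needs $\lambda N^2\ll1$.

In summary, a static force between two quarks cannot be transmitted causally unless the field between them has excited states that couple to the quarks with a minimum strength. That strength is set by the potential alone, and for long tubes it is four fifths of Isgur's estimate. His conclusion that hybrid production is unsuppressed is therefore independent of the flux tube model, and his formula is the first term of the expansion (\ref{nlo}).

\end{document}
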